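# The exact delay-independent synchronisation threshold of time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling strength beyond which two identical time-delay systems synchronise for all delays and all initial conditions. A Krasovskii functional whose weights depend on the state one delay time ahead yields a criterion that goes below the known bound in terms of the maximal slope of the feedback. If the feedback has a single steepest point, that bound is exact only when this point is an equilibrium. For an open set of smooth feedback functions we prove that the true threshold is given by the slope at an equilibrium. For Mackey–Glass equations with exponent 10 and gain $2\le a\le 5/2$, which includes the classical parameters, the threshold is exactly $4-5/a$. For $a=3$ it lies between $7/3$ and $2.396$, whereas the previous bound was $2.5375$.

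---

Scalar time-delay systems display high-dimensional chaos [1] and can nevertheless be synchronised through one signal. Bünner and Just [2] proved that a coupling strength independent of the delay suffices for linear stability of the synchronised state. They replaced the coefficients of the variational equation by their extreme values. Pyragas [3] obtained the corresponding condition from a Krasovskii functional, and also gave a perturbative estimate for large delay. Later work extended the condition to time-dependent coefficients, couplings and delays [4,5], and integral versions of the underlying Halanay inequality are available [6]. When only the range of the solution is known, these criteria all require the damping to exceed the maximal slope of the feedback. On the other hand, a single transversely unstable orbit can spoil synchronisation [7], and numerical evidence suggests that the worst orbit often has a low period [8]. To our knowledge, the gap between these two kinds of condition has not been closed for the Mackey–Glass equation. Here we close it in a range of parameters, for the full nonlinear problem.

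We study the model of Ref. [2],
$$\dot x=F(x,x_\tau)-K(x-y),\qquad \dot y=F(y,y_\tau)-K(y-x),\tag{1}$$
where $x_\tau=x(t-\tau)$ and $F$ is continuously differentiable. Solutions are assumed to take values in a compact interval $I$. The *threshold* $K_\infty$ is the infimum of all $K_0\ge0$ such that $x-y\to0$ for every $K>K_0$, every $\tau>0$ and every such solution. With the maxima taken over $I\times I$, the known bound is
$$K_+=\tfrac12(A+L),\qquad A=\max\partial_1F,\quad L=\max|\partial_2F|.\tag{2}$$

Equation (2) ignores the fact that a solution which visits the steepest part of the feedback is, in general, driven away from it one delay time later. To use this fact, put $\Delta=x-y$, $m=(x+y)/2$ and $\kappa=2K-A$. Let a superscript $+$ denote the value at time $t+\tau$, and define
$$B=-\int_0^1\partial_2F(y^+,y+s\Delta)\,ds,\qquad v=\tfrac12\,[F(x^+,x)+F(y^+,y)].\tag{3}$$
Then $\dot m^+=v$ and $\Delta\dot\Delta\le-\kappa\Delta^2-B_\tau\Delta\Delta_\tau$.

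Choose $\kappa_0>0$ and two weights $\Psi,W$ on $I$, both bounded between positive constants. We take $\Psi$ continuous and piecewise $C^1$, and $W$ piecewise continuous. Consider
$$V(t)=\kappa_0\Psi(m^+)\Delta^2+\int_{t-\tau}^t e^{\lambda(s+\tau-t)}\,[W(m^+)B^2\Delta^2](s)\,ds .\tag{4}$$
Functionals with advanced coefficients are familiar from linear non-autonomous equations [9], and state-dependent weights from contraction theory [10] and from adapted metrics for delay equations [11]. The point of (4) is that both weights depend on the advanced mean state, whose equation of motion does not contain the coupling.

Write $\Psi$ for $\Psi(m^+)$. The inequality
$$2\kappa_0\Psi|B_\tau\Delta\Delta_\tau|\le\kappa_0^2\Psi^2\Delta^2/W(m)+W(m)B_\tau^2\Delta_\tau^2$$
cancels the delayed term in $\dot V$. For almost every $t$ we obtain
$$\dot V+\lambda V\le-\Big[\kappa_0^2E+2\kappa_0(\kappa-\kappa_0)\Psi-\lambda\kappa_0\Psi-(e^{\lambda\tau}-1)W(m^+)B^2\Big]\Delta^2,\tag{5}$$
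where
$$E=2\Psi-\frac{\Psi^2}{W(m)}-\frac{\Psi'(m^+)\,v}{\kappa_0}-\frac{W(m^+)B^2}{\kappa_0^2}.\tag{6}$$
The corners of $\Psi$ do no harm, since $v=0$ at almost all times at which $m^+$ sits at a corner.

Suppose that $E\ge0$ for all $x,y,x^+,y^+\in I$ and that $\kappa>\kappa_0$. Then the bracket in (5) is positive for $\lambda=2\delta/(1+\tau)$, with a small $\delta>0$ independent of $\tau$. Hence
$$|\Delta(t)|\le C\sqrt{1+\tau}\;e^{-\delta t/(1+\tau)}\max_{[-\tau,0]}|\Delta| ,\tag{7}$$
where $C$ depends neither on $\tau$ nor on the solution. This is our criterion: *if $E\ge0$, every $K>(A+\kappa_0)/2$ gives global exponential synchronisation for all delays.* The choice $\Psi=W=1$, $\kappa_0=L$ returns (2).

From now on let $F=-x+f(x_\tau)$, where $f\in C^3$ maps $I$ into itself. Then $I$ is invariant for $K\ge0$, and $\kappa=1+2K$. The quantity $B$ is the mean of $b:=-f'$ between $x$ and $y$, and we call the pair $(x,y)$ a *chord*. Moreover $v=\bar f-m^+$ with $\bar f=[f(x)+f(y)]/2$, so $E$ is a function of $x$, $y$ and $m^+$.

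A lower bound comes from any fixed point $x_*$ of $f$ in the interior of $I$ at which $b_*=b(x_*)$ satisfies $|b_*|>1$. The characteristic function of (1) at $x=y=x_*$ is
$$(s+1+b_*e^{-s\tau})(s+\kappa+b_*e^{-s\tau}),$$
and the second factor belongs to the antisymmetric mode. Let $1<\kappa<|b_*|$. For a suitable $\tau$ this factor has the simple roots $\pm i\omega$, where $\omega^2=b_*^2-\kappa^2$, and no other imaginary roots. They cross the axis transversally, because $\mathrm{Re}\,(ds/d\tau)^{-1}=1/b_*^2$. The first factor can vanish on the axis only at $\pm i(b_*^2-1)^{1/2}$, which is an integer multiple of $i\omega$ for only countably many $K$.

For all other $K$ we apply the Hopf theorem [9, Sec. 11.1]. It states that a simple, non-resonant pair of roots crossing transversally produces small periodic solutions at nearby parameter values, directed to leading order along the critical mode. These solutions have $x\not\equiv y$. Therefore
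$$K_\infty\ge K_*:=\tfrac12(|b_*|-1).\tag{8}$$

We can now decide when (2) is exact. Assume that $|f'|$ attains its maximum $L>1$ at a single interior point $\xi$. If $f(\xi)=\xi$, then (8) gives $K_\infty=K_+$. Otherwise put $\rho=\xi-f(\xi)$, $\kappa_0=L$, $\Psi(u)=1+\delta L\rho u$ and $W(u)=1+\delta\rho u$. Then
$$E=1-B^2/L^2+\delta\rho\,[\,m-\bar f+m^+(1-B^2/L^2)\,]+O(\delta^2).$$
The leading term is non-negative and vanishes only for $x=y=\xi$, where the coefficient of $\delta$ is $\rho^2>0$. By compactness $E>0$ for small $\delta>0$, and this remains true when $\kappa_0$ is lowered slightly. Thus *$K_\infty=K_+$ if and only if the steepest point is an equilibrium.*

The lower bound, in contrast, stays exact under perturbation. Let $f(\xi)=\xi$ and $f'''(\xi)\ne0$. Every nearby map of $I$ into itself has a fixed point $x_*$ close to $\xi$. For such a map choose $\kappa_0=|b_*|$ and
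$$\Psi(u)=1+\kappa_0\beta(u-x_*),\qquad W(u)=1+\beta(u-x_*)-\gamma(u-x_*)^2,\qquad \beta=\frac{2b'(x_*)}{b_*(1+b_*)}.$$
With this value of $\beta$, both $E$ and its gradient vanish at $x=y=m^+=x_*$.

For the unperturbed map we have $\beta=0$. Writing $p=m-\xi$ and $q=m^+-\xi$, we find
$$E=(1-B^2/L^2)(1-\gamma q^2)+\gamma q^2-\frac{\gamma p^2}{1-\gamma p^2}.$$
The maximum of $|b|$ is unique and non-degenerate, so $1-B^2/L^2\ge k[(x-\xi)^2+(y-\xi)^2]$ for some $k>0$. For a small fixed $\gamma>0$, $E$ therefore has a positive definite Hessian at its zero and is positive elsewhere on $I^3$. Since $E$ depends continuously in $C^2$ on $f\in C^3$, it remains non-negative under perturbation. Hence *$K_\infty=K_*$ on a whole $C^3$-neighbourhood of $f$*, although there $K_*<K_+$ in general.

We turn to explicit results for the Mackey–Glass nonlinearity [12],
$$f(u)=\frac{au}{1+u^{10}},\qquad 2\le a\le3 .\tag{9}$$
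Every non-negative solution of (1) eventually enters $I=[0,a]$, because $\max f<0.7225a$. The positive equilibrium is $x_*=(a-1)^{1/10}$, with $b_*=9-10/a$. The known bound is $K_+=81a/80-1/2$. We shall prove
$$K_\infty=4-\frac5a\qquad\text{for }2\le a\le\tfrac52\quad\text{(case A)},\tag{10}$$
$$4-\frac5a\le K_\infty\le\frac a5\sqrt{\frac{26a+85}{2a+1}}-\frac12\qquad\text{for }\tfrac52<a\le3\quad\text{(case B)}.\tag{11}$$
The lower bounds are (8). For the upper bounds we derive three estimates on chords, construct the weights, and check that $E\ge0$. Decimal bounds are rounded in the safe direction.

With $r=u^{10}$ and $Y=r/(1+r)^2$,
$$b=\frac{a(9r-1)}{(1+r)^2},\qquad b'=\frac{10ar(11-9r)}{u(1+r)^3},\qquad b''=-\frac{10aY(600Y-99)}{u^2}.\tag{12}$$
So $b$ rises from $-a$ to $L=81a/40$, reached at $\xi^{10}=11/9$, and decreases afterwards. It is concave exactly where $Y\ge0.165$. This includes the interval
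$$J=\{b\ge13a/8\}=\{7/13\le r\le3\}\subset[0.9399,\,1.1162].$$
Call a chord *steep* if $B>13a/8$, and *flat* otherwise.

As a reference point take $x_0=x_*$ in case A and $x_0=(3/2)^{1/10}$ in case B. Then $1\le x_0^{10}\le3/2$, and $b_0=b(x_0)$ lies in $[2a,L]$. Let $\sigma=1$ if $x_0\le\xi$ and $\sigma=-1$ otherwise, and put
$$p=\sigma(m-x_0),\quad q=\sigma(m^+-x_0),\quad G=\sigma[\bar f-f(x_0)],\quad z=\frac B{b_0}-1,\quad g=\frac{|b'(x_0)|}{b_0}.\tag{13}$$
Steep chords have $-0.2<z\le1/80$. Flat chords have $|1+z|\le13/16$.

The first estimate states that a steep chord has $m\in J$ and
$$z\le gp-hp^2,\qquad h=17.7,\tag{14}$$
where $h=21$ is allowed in case B if $p\ge0$.

To prove it, let $\ell$ be the tangent to $b$ at a point of $J$. We claim that $b\le\ell$ on the interval $\{b\ge11a/9\}=\{4/11\le r\le5\}$. There $b$ is first concave and then convex, so it suffices to check the endpoint $r=5$. The value of $\ell$ at this endpoint is smallest when the point of tangency is $r=3$. It then equals $a[13/8-7.5((5/3)^{1/10}-1)]>1.23a>11a/9$, as required.

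Now take the tangent at the point of $J$ closest to $m$. If both points $m\pm e$ lie in the interval just considered, the average of $b(m\pm e)$ is at most $\ell(m)$. Otherwise it is at most $(L+11a/9)/2<13a/8$. Also $\ell(m)<13a/8$ if $m\notin J$. Averaging over $e$ shows that a steep chord has $m\in J$ and $B\le b(m)$.

Taylor's formula gives
$$b(m)=b_0(1+gp)-Dp^2,\qquad D=\int_0^1(1-s)\,|b''(x_0+s(m-x_0))|\,ds .$$
By (12), $|b''|\ge85a$ on $J\cap\{u\le1\}$. On $J\cap\{u\ge1\}$ the function $|b''|$ decreases, from $127.5a$ at $r=1$ through a value above $99a$ at $r=3/2$. Hence $D\ge42a$ for $m\le x_0$. For $m\ge x_0$, $D$ decreases in both $m$ and $x_0$, so that
$$D\ge a\,\frac{3/8-2.4\,(2^{1/10}-1)}{(3^{1/10}-1.5^{1/10})^2}>36a .$$
Dividing by $b_0\le 2.025a$, or by $b_0=2a$ in case B, proves (14).

The second estimate states that a steep chord satisfies
$$g\,(G+Bp)\le\tfrac12\,j\,b_0z^2,\qquad j=1\ \text{ for }z\le0,\quad j=3\ \text{ for }z>0.\tag{15}$$
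We may assume $g>0$. Let $u_1\le\xi\le u_2$ be the solutions of $b=B$, both of which lie in $J$. The function $\Phi(u)=f(u)+Bu$ decreases on $[u_1,u_2]$ and increases elsewhere. It takes the value $\bar f+Bm$ at both ends of the chord, and is stationary there if the ends coincide. This value therefore lies between $\Phi(u_2)$ and $\Phi(u_1)$.

Since $G+Bp=\sigma[\bar f+Bm-\Phi(x_0)]$, it follows that $G+Bp$ is at most the integral of $|B-b|$ between $x_0$ and the root $u_i$ on the same side of $\xi$. For $z\le0$, concavity gives $|b'|\ge gb_0$ on this interval, so the integral is at most $(b_0z)^2/(2gb_0)$. For $z>0$, the graph of $b$ lies above its secant from $x_0$ to $\xi$. As $99a\le|b''|\le128a$ between these points, the slope of the secant has modulus at least $(99/256)\,gb_0>gb_0/3$. This proves (15).

The third estimate holds for every chord:
$$B\le0.53a+4\bar f.\tag{16}$$
We first show $b-4f\le0.53a$, which is trivial where $b\le0$. Where $b>0$ and $r\le2.6$, the difference increases, because its derivative is $b'+4b$. Indeed, $b'\ge0$ up to $\xi$, and beyond $\xi$ the ratio $b'/b$ decreases to a value above $-4$ at $r=2.6$. For $r\ge2.6$ we have $u>1.1$. With $s=1/(1+r)$ this gives $b-4f\le a(4.6s-10s^2)\le0.529a$.

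Thus $\frac{d}{du}\ln(0.53a+4f)\ge-4$. For a chord with $B>0$ and $x\neq y$, integrate this inequality and use $\ln(R/S)\ge2(R-S)/(R+S)$ for $R\ge S>0$. The result is (16), which is immediate for the remaining chords.

We now fix the constants of the weights. In case A put $\varepsilon=0$. In case B let $\varepsilon$ be the smaller root of $\varepsilon(1+2a-\varepsilon)=12(2a-5)/25$, so that $0<\varepsilon<0.07$. Define
$$N=\frac1{1-\varepsilon},\qquad \kappa_0=\frac{b_0}{\sqrt N},\qquad \beta=\frac{2g}{1+b_0-\varepsilon},\qquad c=\kappa_0\beta N.\tag{17}$$
In both cases $\varepsilon=\beta[f(x_0)-x_0]$ and $N\beta b_0=2gN-\beta$. In case B, $\varepsilon\ge12(2a-5)/[25(2a+1)]$. Hence $(\kappa_0-1)/2$ does not exceed the right-hand sides of (10) and (11).

In case A one finds
$$c=b_0\beta=\frac{2|20-9a|}{ax_0}\le2,\qquad 4\le b_0\le5,\qquad g=\frac{c+\beta}2 .$$
In case B one has $g=1.2/x_0=1.1523\ldots$, $\beta a<0.998$ and $c=2a\beta\sqrt N$. Consequently, in both cases,
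$$\beta\le\tfrac12,\qquad \beta a\le1,\qquad \beta b_0\le2,\qquad 4\beta\le c,\qquad \beta\le g\le\tfrac54 .$$
The upper part of the following table collects further bounds. The lower part defines constants used below.

| | case A | case B |
|---|---|---|
| upper bound on $N$ | 1 | 1.0753 |
| upper bound on $c$ | 2 | 2.07 |
| lower bound on $\beta$ | $c/5$ | 0.329 |
| upper bound on $g-\beta$ | 0.8 | 0.824 |
| upper bound on $\lvert u-x_0\rvert$ in $J$ | 0.1162 | 0.1015 |
| $\nu$ | 1.1 | 1.08 |
| $\Psi_1$ | 1.2324 | 1.2102 |
| $z_1$ | $-0.07$ | $-0.12$ |
| $w$ | 0.98 | 0.985 |
| $\Gamma$ | 0.2225 | 0.143 |

Let $P(s)=1+\beta s-9s^2$, where $s=\sigma(u-x_0)$. Let $J'$ be the subinterval of $J$ on which $P\ge1/(\nu N)$; it contains $x_0$. On $J'$ we put
$$W=P(s),\qquad \Psi=1+cs .$$
Outside $J'$ we put $W=1/(\nu N)$ and extend $\Psi$ continuously by constants. Then $W\ge P$ on $J$, and $|\Psi-1|\le\Psi_1-1$ everywhere. The quantity $U:=1/W(m)$ satisfies $U\le\nu N<1.1614$. It remains to check $E\ge0$ in three situations.

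First, let $m^+\notin J'$. Then
$$E=2\Psi-\Psi^2U-(1+z)^2/\nu .\tag{18}$$
After $U$ is replaced by an upper bound not less than 1, the right-hand side is smallest for $\Psi=\Psi_1$. If $z\le z_1$, then $-\frac12\le1+z\le1+z_1$, and $U\le\nu N$ gives
$$E\ge0.794-0.787\quad\text{(A)},\qquad E\ge0.719-0.718\quad\text{(B)}.$$
If $z>z_1$, the chord is steep, and (14) yields
$$W(m)\ge P(p)\ge1+z-(g-\beta)p+(h-9)p^2\ge w+z .$$
So $E\ge2\Psi_1-\Psi_1^2/(w+z)-(1+z)^2/\nu$, which is concave in $z$. At $z=z_1$ this expression is positive by the preceding estimate, since $1/(w+z_1)$ is below the bound on $\nu N$ used there. At $z=1/80$ it exceeds $0.934-0.932$ in case A and $0.952-0.950$ in case B. Hence $E>0$.

In the other two situations $m^+\in J'$. Then $\Psi=1+cq$, and (6) and (17) give
$$E=2\Psi-1-\Psi^2U+N\big[1+\beta q-\beta G-P(q)(1+z)^2\big].\tag{19}$$

Second, let $m^+\in J'$ and let the chord be flat. With $\theta=(13/16)^2$ we claim
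$$\beta G+P(q)\,[(1+z)^2-\theta]\le\Gamma .\tag{20}$$
If $\sigma=1$, then $a\le20/9$. The second term is non-positive, and $\beta G\le\frac14(20-9a)(0.7225a-1)\le0.2225$.

If $\sigma=-1$, put $\chi=B/a\in[-1,13/8]$. We use $\beta a\le1$, $P(q)\ge0.86$ and $(1+z)^2\le\chi^2/4$. For $\chi\ge1$, the estimate (16) bounds the left-hand side of (20) by
$$f(x_0)/a-(\chi-0.53)/4+0.86\,(\chi^2/4-\theta).$$
This increases with $\chi$, so it is at most $f(x_0)/a-0.27375$. For $|\chi|\le1$, the inequality $\bar f\ge0$ gives the smaller bound $f(x_0)/a-0.35$. Since $f(x_0)/a<0.47$ in case A and $f(x_0)/a<0.4166$ in case B, (20) follows.

Inserting (20) and $U\le\nu N$ into (19), we obtain
$$E\ge2\Psi-1-N\big[\nu\Psi^2-1+\Gamma+\theta-(1-\theta)\beta q-9\theta q^2\big].$$
The bracket is positive, so $N$ may be replaced by its upper bound. Expanding in $q$ and using the table gives
$$E\ge0.0173-0.265|q|+1.54q^2\quad\text{(A)},\qquad E\ge0.0503-0.548|q|+1.41q^2\quad\text{(B)}.$$
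The first expression is always positive. The second is positive for $|q|\le0.1015$.

Third, let $m^+\in J'$ and let the chord be steep. This is the situation in which $E$ has a zero. Since $\beta b_0\le2g$, the estimate (15) gives
$$-\beta G\ge\beta b_0(1+z)p-jz^2 .$$
After this substitution the bracket in (19) decreases in $z$ for $z\ge-0.2$, because
$$\beta b_0p-2jz-2P(q)(1+z)\le0.24+0.4-1.37<0 .$$
By (14) we may therefore replace $z$ by the larger value $z=\zeta p$, where $\zeta=g-17.5p$. This value lies in $[-0.2,\,0.023]$. Moreover $\zeta(\zeta-g)=-17.5z\le3.5$, whence $-1.88\le\zeta\le2.6$.

Next, $U-1=U[1-W(m)]\le U(9p^2-\beta p)$. We also have $|U-1|\le U|9p^2-\beta p|$, because either $W(m)=P(p)$ or $P(p)<W(m)<1$. Hence
$$U-1+\beta p\le Up^2\,(9+\beta|9p-\beta|)\le11.4p^2 .$$
We insert these bounds into (19). The linear terms cancel because $N\beta b_0=2gN-\beta$, and we are left with
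$$\begin{aligned}E\ge{}&\big[9N(1+z)^2-c^2\big]q^2+\beta\big[c(2+cq)-N\zeta(2+z)\big]pq\\&+\big[35N-N(1+j)\zeta^2+(2gN-\beta)\zeta-11.4\Psi^2\big]p^2 .\end{aligned}\tag{21}$$
The coefficient of $q^2$ exceeds $1.4$, and that of $pq$ has modulus below $4.5$. In the coefficient of $p^2$, consider the two terms containing $\zeta$. For $z\le0$ they sum to $-2N\zeta(\zeta-g)-\beta\zeta\ge-7N-1.3$. For $z>0$ we have $0<\zeta<g$, and their sum is at least $-6.25N$. As $11.4\Psi^2<17.4$, the coefficient of $p^2$ exceeds $9$. Finally, $4.5^2<4\cdot1.4\cdot9$, so $E\ge0$. This completes the proof of (10) and (11).

For the classical value $a=2$, the threshold is exactly $3/2$, whereas $K_+=1.525$. For the value $a=3$ studied in Ref. [2], we have $7/3\le K_\infty<2.396$, whereas $K_+=2.5375$. The simulations reported there showed synchronisation from $K\approx0.28$ onwards at $\tau=100$, and the authors ascribed the difference of an order of magnitude to the coarseness of their estimate. Equation (11) shows that no estimate valid for all solutions and delays can remove this difference. For a dense set of $K$ in $(0,7/3)$ there are delays with unsynchronised periodic solutions, which a simulation of typical orbits need not detect.

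We add a remark on other coupling schemes. In a diffusively coupled network, the transverse modes along a synchronised solution $X(t)$ obey [13]
$$\dot\Delta=-(1+\mu)\Delta+f'(X_\tau)\Delta_\tau ,$$
where $\mu$ is the coupling strength times a possibly complex eigenvalue of the Laplacian. Unidirectional coupling of two systems [3] corresponds to $\mu=K$. The derivation of (5) applies with $x=y=X$, with $|\Delta|^2$ in place of $\Delta^2$, and with $\kappa=1+\mathrm{Re}\,\mu$. In case A the mode therefore decays along every non-negative synchronised solution, for every delay, if $\mathrm{Re}\,\mu>8-10/a$. If $0\le\mathrm{Re}\,\mu<8-10/a$, the equation $|i\omega+1+\mu|=b_*$ has a real solution $\omega\ne0$, and the mode has an undamped solution at $X=x_*$ for a suitable delay. So this half-plane is the exact delay-independent region of linear stability, up to its boundary.

To summarise, weights that depend on the advanced mean state reduce global synchronisation for all delays to one pointwise inequality. This inequality improves the maximal-slope bound whenever a unique steepest point is not an equilibrium. It gives the exact threshold on an open set of smooth feedback functions, and explicitly for the Mackey–Glass equation with $2\le a\le5/2$. For $5/2<a\le3$ we have only the enclosure (11), whose width at $a=3$ is below 3%. We do not know whether its lower end is attained. The smaller threshold seen by typical chaotic orbits is not determined by our method.

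---

[1] J. D. Farmer, Physica D **4**, 366 (1982).

[2] M. J. Bünner and W. Just, Phys. Rev. E **58**, R4072 (1998); arXiv:chao-dyn/9908003.

[3] K. Pyragas, Phys. Rev. E **58**, 3067 (1998).

[4] D. V. Senthilkumar, J. Kurths, and M. Lakshmanan, Phys. Rev. E **79**, 066208 (2009).

[5] D. V. Senthilkumar, L. Pesquera, S. Banerjee, S. Ortín, and J. Kurths, Phys. Rev. E **87**, 044902 (2013).

[6] M. Li and D. Li, arXiv:2612.31980 (2026).

[7] P. Ashwin, J. Buescu, and I. Stewart, Phys. Lett. A **193**, 126 (1994).

[8] B. R. Hunt and E. Ott, Phys. Rev. Lett. **76**, 2254 (1996).

[9] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993).

[10] W. Lohmiller and J.-J. E. Slotine, Automatica **34**, 683 (1998).

[11] M. Anikushin, arXiv:2304.05713 (2023).

[12] M. C. Mackey and L. Glass, Science **197**, 287 (1977).

[13] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
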